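\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[The weighted endpoint for the Rubio de Francia square function]
{The weighted endpoint problem for the Rubio de Francia square function}
\author{Claude}
\date{Autonomous unpublished manuscript}

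\keywords{Rubio de Francia square function; $A_1$ weights; endpoint extrapolation; Lorentz spaces.}

\begin{abstract}
Rubio de Francia conjectured in 1985 that the Littlewood--Paley square function for arbitrary intervals is bounded on $L^2(w)$ for every $w\in A_1$. This was recently disproved. We show that the conjecture becomes true after any enlargement of the target in the Lorentz scale: for each $s>2$, the square function maps $L^2(w)$ to $L^{2,s}(w)$ if and only if $w\in A_1$. The proof is a many-level version of the endpoint extrapolation argument of Carro--Grafakos--Soria and Li--Luque--Ombrosi. For $s=2$ we show that no condition of Muckenhoupt type can replace $A_1$: the class of good weights is not invariant under smooth changes of variable with derivative arbitrarily close to $1$. As an application we determine, in every dimension, all the Lorentz estimates at $p=2$ that hold for every strong $A_1$ weight.
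\end{abstract}

\maketitle

\section{Introduction}

For a bounded interval $I\subset\R$, let $S_I$ be the Fourier multiplier with symbol $\chi_I$. For a family $\I$ of pairwise disjoint bounded intervals, set
\[
S_\I f=\Big(\sum_{I\in\I}|S_If|^2\Big)^{1/2}.
\]
Rubio de Francia \cite{RdF85} proved that $S_\I$ is bounded on $L^p(\R)$ for $2\le p<\infty$, and on $L^p(w)$ for $2<p<\infty$ and $w\in A_{p/2}$. In Section 6 of that paper he conjectured the endpoint inequality
\begin{equation}\label{eq:strong}
\int_\R (S_\I f)^2w\le C\int_\R|f|^2w
\end{equation}
for all $w\in A_1$. Inequalities for $S_\I$ are always understood for bounded, compactly supported $f$, with a constant independent of $f$ and $\I$. We write $\W$ for the class of weights satisfying \eqref{eq:strong}.

There was a good deal of evidence for the conjecture. It holds for intervals of equal length \cite{RdF83} and for the power weights in $A_1$ \cite{RdF89}. Di Plinio, Fl\'orez-Amatriain, Parissis and Roncal \cite{DFPR} proved it for even, radially decreasing $A_1$ weights, and proved its Walsh analogue in full. For general $w\in A_1$, Kr\'ol \cite{Krol14} obtained the weak type estimate $L^2(w)\to L^{2,\infty}(w)$, which was quantified in \cite{GRS,DFPR}. Nevertheless the conjecture is false. Counterexamples have just been given by Shakhmurov and Shahmurov \cite{SS} and by Kr\'ol \cite{Krol26}, and Fl\'orez-Amatriain \cite{FA} showed that putting an Orlicz maximal function of $w$ on the right of \eqref{eq:strong} does not help.

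This leaves the endpoint problem open in two respects. First, how much more than the weak type is true for $A_1$ weights? Second, is there a condition of Muckenhoupt type that describes $\W$? We answer both questions.

Our approach to the first comes from extrapolation. Carro, Grafakos and Soria \cite{CGS} reached the endpoint $p=1$ by testing a weighted inequality on the product of an $A_1$ weight and a negative power of the maximal function of the datum. Li, Luque and Ombrosi \cite{LLO} carried this idea to the lower endpoint of a limited range and to multilinear classes of weights. In their argument a level set is divided into a part where the maximal function is large, which has small measure, and a part where the hypothesis applies with the new weight. This treats one level at a time, so it produces weak type estimates. We modify the weights so that many levels can be treated together, and obtain the following corrected form of the conjecture.

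\begin{theorem}\label{thm:main}
Let $2<s\le\infty$ and let $w$ be a weight on $\R$. Then
\begin{equation}\label{eq:lorentz}
\|S_\I f\|_{L^{2,s}(w)}\le C\|f\|_{L^2(w)}
\end{equation}
holds if and only if $w\in A_1$. In that case $C$ depends only on $s$ and $[w]_{A_1}$.
\end{theorem}

To our knowledge, \eqref{eq:lorentz} was not known for general $A_1$ weights for any finite $s$. At $s=2$ the situation is entirely different.

\begin{theorem}\label{thm:class}
For every $\varepsilon\in(0,1)$ there are a weight $w\in A_1$ and a $C^\infty$ diffeomorphism $\Phi$ of $\R$ with $|\Phi'-1|\le\varepsilon$ such that
\[
w\in\W\qquad\text{and}\qquad w\circ\Phi\notin\W .
\]
\end{theorem}

\begin{remark}
The $A_p$, reverse H\"older and Orlicz bump conditions are invariant under bi-Lipschitz changes of variable. So is any condition that is insensitive to changing lengths and distances by bounded factors. By Theorem \ref{thm:class}, no such condition, and no combination of such conditions, characterizes $\W$. This is the sense in which the second question has a negative answer. We do not give a description of $\W$ of some other kind.
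\end{remark}

The two proofs also identify all the Lorentz estimates at $p=2$, in every dimension (Theorem \ref{thm:all}). In particular, for rectangles in $\R^d$ with $d\ge2$, even the restricted weak type fails for a strong $A_1$ weight.

\medskip
\noindent\emph{An idea of the proofs.} For Theorem \ref{thm:main} we separate the energy that $S_\I$ moves to places where the weight is more than $A$ times larger. Orthogonality controls the rest at a cost $A$, and the separated part is bounded by $A^{-N}$ times an integral of $M(|f|^2)$. That integral diverges against $w$, but it is finite against the extrapolation weights.

The weights in Theorem \ref{thm:class} equal $1$ on a Cantor-like set and have a narrow peak beside each of its nodes. On a short frequency window, a function carried by the children of a node can imitate a point mass at the peak. This moves a tiny fraction of the energy to the peak, and these fractions add up over the generations. If the children form an arithmetic progression, such windows recur periodically. If they are rationally independent, the windows are much rarer. We choose the number of generations between the two resulting thresholds. The lower bound uses a lacunary product, as does the counterexample in \cite{SS}; the main point is the upper bound for the perturbed weight.

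\medskip
Section \ref{sec:extra} contains the extrapolation theorem. Theorems \ref{thm:main} and \ref{thm:class} are proved in Sections \ref{sec:two} and \ref{sec:class}, and Section \ref{sec:app} is devoted to applications. We use $\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}\ud x$, and $M$ is the uncentered Hardy--Littlewood maximal operator.

\section{A general extrapolation theorem for Lorentz spaces}\label{sec:extra}

In this section we work in $\R^d$. We need some classical facts, in which all constants depend only on $d$, the exponents and the characteristics of the weights.

\begin{lemma}\label{lem:facts}
\begin{enumerate}[\rm(a)]
\item If $w\in A_1$, then $M$ maps $L^1(w)$ to $L^{1,\infty}(w)$, $M$ is bounded on $L^{2,\infty}(w)$, and $w^{1+\delta}\in A_1$ for some $\delta>0$.
\item If $0<Mh<\infty$ a.e.\ and $0<\theta<1$, then $(Mh)^\theta\in A_1$.
\item If $w_0,w_1\in A_1$ and $0\le\theta\le1$, then $w_0^{1-\theta}w_1^\theta\in A_1$ and $w_0/w_1\in A_2$.
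\item $[\min(v_0,v_1)]_{A_2}\le[v_0]_{A_2}+[v_1]_{A_2}$, and $[\sum_kv_k]_{A_2}\le\max_k[v_k]_{A_2}$ for finite sums.
\end{enumerate}
\end{lemma}

For (a)--(c) see \cite[Chapter 7]{Duo}; the bound on $L^{2,\infty}(w)$ follows by real interpolation. The first part of (d) follows from $1/\min(v_0,v_1)\le1/v_0+1/v_1$. The second holds because $[v]_{A_2}$ is the best constant in $\big(|Q|^{-1}\int_Q|h|\big)^2v(Q)\le C\int_Q|h|^2v$, an inequality which is linear in $v$.

\begin{theorem}\label{thm:extra}
Let $0<p<\infty$, $N>0$, $w\in A_1$, $f\in L^p(w)$ and $g\in L^{p,\infty}(w)$. Let $\varphi$ be a nondecreasing function, and suppose that
\begin{equation}\label{eq:hyp}
\int|g|^pv\le\varphi([v]_{A_2})\Big(A\int|f|^pw+A^{-N}\int M(|f|^p)\,v\Big)
\end{equation}
for all $A\ge1$ and all $v\in A_2$ with $v\le w$. Then, for $p(1+1/N)<s\le\infty$,
\[
\|g\|_{L^{p,s}(w)}\le C\|f\|_{L^p(w)},
\]
where $C$ depends only on $d,p,s,N,\varphi$ and $[w]_{A_1}$.
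\end{theorem}

The sets $E_k$ and $F_k$ below play the role of the sets $E$ and $F$ in the proof of \cite[Theorem 2.2]{LLO}. The difference is that our weights decay on both sides of a given level of the maximal function, so they can be added.

\begin{proof}
Replacing $f,g$ by $|f|^p,|g|^p$, we may assume that $p=1$ and $f,g\ge0$. We may also assume that $g\neq0$ and $\int fw=1$. Put
\[
B=\|g\|_{L^{1,\infty}(w)},\qquad U=Mf+\big(M(g^{1/2})\big)^2 .
\]
Then $g\le U$ a.e., and Lemma \ref{lem:facts} gives $\|U\|_{L^{1,\infty}(w)}\lesssim1+B$ and $U^{1/4}\in A_1$. Let $\beta=\delta/(4(1+\delta))$. By Lemma \ref{lem:facts}(c),
\[
wU^\beta=(w^{1+\delta})^{\frac1{1+\delta}}(U^{1/4})^{\frac\delta{1+\delta}}\in A_1,\qquad wU^{-\beta}\in A_2 .
\]
Hence the weights
\[
v_k=w\min\big\{(2^{-k}U)^\beta,(2^{-k}U)^{-\beta}\big\},\qquad k\in\Z,
\]
and all their finite sums belong to $A_2$ uniformly. Moreover $\sum_kv_k\le C_\beta w$, and
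\begin{equation}\label{eq:onelevel}
\int Mf\,v_k\lesssim\sum_{j\in\Z}2^{-\beta|j-k|}\,2^jw(\{2^j<U\le2^{j+1}\})\lesssim1+B .
\end{equation}

Let $e_k=2^kw(\{2^k<g\le2^{k+1}\})$. Since $2^kw(\{g>2^k\})=\sum_{j\ge k}2^{k-j}e_j$, we have $\|g\|_{L^{1,s}(w)}\lesssim\|(e_k)\|_{\ell^s}$ for $1\le s\le\infty$. Fix a set $K\subset\Z$ with $n$ elements and an integer $b\ge1$. For $k\in K$ set
\[
E_k=\{U>2^{k+b}\},\qquad F_k=\{2^k<g\le2^{k+1}\}\setminus E_k ,
\]
and let $v=C_\beta^{-1}\sum_jv_j$, where $j$ runs over the set $K+\{0,\dots,b\}$. Then $v\le w$. On $F_k$ we have $2^k<U\le2^{k+b}$, and therefore $v\gtrsim w$. The sets $F_k$ are pairwise disjoint, so \eqref{eq:hyp} and \eqref{eq:onelevel} give
\begin{equation}\label{eq:levels}
\sum_{k\in K}e_k\lesssim\sum_{k\in K}2^kw(E_k)+\int gv\lesssim A+(1+B)\big(n2^{-b}+nbA^{-N}\big).
\end{equation}

First take $n=1$. We get $B\lesssim A+(1+B)(2^{-b}+bA^{-N})$. As $B<\infty$, choosing $b$ and then $A$ large gives $B\lesssim1$. For general $n$ take $b=\lceil\log_2(2n)\rceil$ and $A=(nb)^{1/(N+1)}$. By \eqref{eq:levels}, the decreasing rearrangement of $(e_k)$ satisfies
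\[
e_n^*\lesssim n^{-1}\big(n\log(2n)\big)^{1/(N+1)} .
\]
The right side is in $\ell^s$ for $s>1+1/N$.
\end{proof}

\section{A two-weight inequality and proof of Theorem \ref{thm:main}}\label{sec:two}

The square function satisfies the hypothesis of Theorem \ref{thm:extra} for every $N$.

\begin{proposition}\label{prop:two}
Let $w\in A_1$, and let $v\in A_2$ with $v\le w$. For all $N\ge1$ and $A\ge1$,
\[
\int(S_\I f)^2v\le C\Big(A\int|f|^2w+A^{-N}\int M(|f|^2)\,v\Big),
\]
where $C$ depends only on $N$ and on upper bounds for $[w]_{A_1}$ and $[v]_{A_2}$.
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w\in A_1$. By monotone convergence we may assume that $\I$ is finite. Then $S_\I f\in L^2(w)$, because the Hilbert transform is bounded on $L^2(w)$. Now apply Proposition \ref{prop:two} and Theorem \ref{thm:extra} with $p=2$ and $2(1+1/N)<s$.

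For the converse, let $Q$ be an interval, $\ell=1/(2|Q|)$, and
\[
\mathcal P(Q)=\{[j\ell,(j+1)\ell):j\in\Z\}.
\]
If $f$ is supported in $Q$ and $x\in Q$, then
\[
S_{[j\ell,(j+1)\ell)}f(x)=\int_{-1/2}^{1/2}\frac{\sin\pi z}{\pi z}\,e^{\pi iz}f(x-z/\ell)\,e^{2\pi ijz}\ud z .
\]
By Parseval's identity,
\begin{equation}\label{eq:equal}
S_{\mathcal P(Q)}f(x)^2\ge\frac1{5|Q|}\int_Q|f|^2,\qquad x\in Q .
\end{equation}
So \eqref{eq:lorentz} implies $\frac{w(Q)}{|Q|}\int_Q|f|^2\lesssim\int_Q|f|^2w$ for all such $f$, which is the $A_1$ condition.
\end{proof}

It remains to prove Proposition \ref{prop:two}. Fix an even Schwartz function $\phi$ with $\chi_{[-1/2,1/2]}\le\widehat\phi\le\chi_{[-1,1]}$. For an interval $J$ with center $\xi_J$, let $\phi_J(x)=|J|e^{2\pi i\xi_Jx}\phi(|J|x)$, so that $\chi_J\le\widehat{\phi_J}\le\chi_{2J}$. We call a family $\J$ of dyadic intervals \emph{admissible} if $\sum_{J\in\J}\chi_{5J}\le20$. For such a family and $k\in\Z$ we put
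\[
G_kf=\Big(\sum_{J\in\J,\ |J|=2^k}|\phi_J*f|^2\Big)^{1/2},\qquad \rho_{k,N}(x)=\frac{2^k}{(1+2^k|x|)^{N}} .
\]
We write $\av v_k(x)$ for the average of $v$ over $B(x,2^{-k})=(x-2^{-k},x+2^{-k})$. The next lemma is the standard reduction from \cite{RdF85}.

\begin{lemma}\label{lem:red}
For every $\I$ there is an admissible family $\J$ such that, for $v\in A_2$,
\begin{equation}\label{eq:red}
\int(S_\I f)^2v\le C\sum_k\int(G_kf)^2\av v_k ,
\end{equation}
with $C$ depending only on an upper bound for $[v]_{A_2}$. For every admissible family, every $f\in L^2$ and every $N$,
\begin{equation}\label{eq:BL}
\sum_k\int(G_kf)^2\le20\int|f|^2,\qquad (G_kf)^2\le C_N\,\rho_{k,N}*|f|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $I\in\I$ let $\J(I)$ consist of the maximal dyadic intervals $J$ such that $9J$ lies in the interior of $I$. They partition that interior, and $2|J|\le\operatorname{dist}(\xi,\partial I)\le12|J|$ for $\xi\in5J$. Thus $\J=\bigcup_I\J(I)$ is admissible.

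We use two known facts for $v\in A_2$. The projections onto intervals are uniformly bounded on $L^2(v)$, and
\[
\|h\|_{L^2(v)}^2\lesssim\sum_{k,\pm}\|S_{\pm[2^k,2^{k+1})}h\|^2_{L^2(v)}
\]
by Kurtz's theorem \cite{Kurtz}. Apply the latter to each half of $I$, after a modulation taking the corresponding endpoint of $I$ to the origin. Each resulting piece $\Delta$ of $I$ meets a bounded number of $J\in\J(I)$ and vice versa, and $S_\Delta f=\sum_JS_{\Delta\cap J}(\phi_J*f)$. Hence
\[
\int|S_If|^2v\lesssim\sum_{J\in\J(I)}\int|\phi_J*f|^2v .
\]
Since $\phi_J=\phi_{2J}*\phi_J$, we have $|\phi_J*f|^2\lesssim|\phi_{2J}|*|\phi_J*f|^2$. Also $|\phi_{2J}|*v\lesssim\av v_k$ when $|J|=2^k$, because $v(2^lQ)\le4^l[v]_{A_2}v(Q)$. This proves \eqref{eq:red}.

The first inequality in \eqref{eq:BL} is Plancherel's theorem. If $J=2^k[j,j+1)$, then $\phi_J*f(x)$ is the Fourier coefficient of index $-j$ of the $1$-periodization of $z\mapsto\phi(z)e^{\pi iz}f(x-2^{-k}z)$. Parseval's identity and the Cauchy--Schwarz inequality give $G_kf(x)^2\lesssim\int|\phi(z)||f(x-2^{-k}z)|^2\ud z$, and the second inequality follows.
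\end{proof}

The two inequalities in \eqref{eq:BL} can be combined, with a threshold that varies from point to point. Local orthogonality is used in a related way in \cite{DFPR}.

\begin{lemma}\label{lem:split}
Let $b_k$ $(k\in\Z)$ and $\lambda$ be nonnegative measurable functions. For every admissible family, every $f\in L^2$ and every $N$,
\begin{multline*}
\sum_k\int(G_kf)^2b_k\\
\le C_N\int|f(y)|^2\Big(\lambda(y)+\sum_k\int_{\{x:\,b_k(x)>\lambda(y)\}}b_k(x)\rho_{k,N}(x-y)\ud x\Big)\ud y .
\end{multline*}
\end{lemma}

\begin{proof}
The left side equals $\int_0^\infty\sum_k\int_{\{b_k>t\}}(G_kf)^2\ud x\ud t$. For each $t$ write $f=f\chi_{\{\lambda>t\}}+f\chi_{\{\lambda\le t\}}$. Apply the first inequality of \eqref{eq:BL} to the first summand and the second inequality to the second. Integration in $t$ produces the factors $\lambda(y)$ and $(b_k(x)-\lambda(y))_+$ respectively.
\end{proof}

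\begin{proof}[Proof of Proposition \ref{prop:two}]
Let $F=|f|^2$ and
\[
\mu_k(z)=\log\essinf_{B(z,2^{-k})}w .
\]
The sequence $\mu_k(z)$ is nondecreasing in $k$, and is at most $\log w(z)$ for a.e.\ $z$. By the $A_1$ condition,
\begin{equation}\label{eq:growth}
e^{\mu_k(z)}\le2^l\av w_{k-l}(z)\le2^l[w]_{A_1}e^{\mu_{k-l}(z)},\qquad l\ge0 .
\end{equation}

Use \eqref{eq:red}, and then Lemma \ref{lem:split} with exponent $N+2$, $b_k=\av v_k$ and $\lambda=6[w]_{A_1}Aw$. The term $\lambda$ contributes $A\int Fw$. Call the other term $\mathcal R$. If $|x-z|<2^{-k}$, then
\[
\av v_k(x)\le2\av w_{k-1}(z)\le2[w]_{A_1}e^{\mu_k(z)},\qquad\rho_{k,N+2}(x-y)\lesssim\rho_{k,N+2}(z-y).
\]
Writing $\av v_k(x)$ as an integral in $z$, we obtain
\[
\mathcal R\lesssim\int v(z)\sum_k\int_{\{y:\,3Aw(y)<e^{\mu_k(z)}\}}F(y)\rho_{k,N+2}(z-y)\ud y\ud z .
\]
The kernel is bounded by a constant times
\[
\sum_{l\ge1}2^{-l(N+1)}\frac{\chi_{B(z,2^{l-k})}(y)}{|B(z,2^{l-k})|}.
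\]
Suppose that $B(z,2^{l-k})$ meets the domain of the inner integral in a set of positive measure. Then $\mu_k(z)-\mu_{k-l}(z)\ge\log(3A)\ge1$, and \eqref{eq:growth} forces $2^l[w]_{A_1}\ge A$. Consequently
\[
\mathcal R\lesssim\sum_{l\ge1,\ 2^l[w]_{A_1}\ge A}2^{-l(N+1)}\mathcal R_l,\qquad
\mathcal R_l=\int v\sum_k(\mu_k-\mu_{k-l})\av F_{k-l}.
\]
It is enough to show that $\mathcal R_l\lesssim l\int MF\,v$.

Fix $t>0$. The components of the open set $\{MF>t\}$ are bounded intervals. If $\av F_{k-l}(z)>t$, then $B(z,2^{l-k})$ lies in one of them, say $O$. For a.e.\ $z\in O$ a telescoping sum gives
\[
\sum_{k:\,B(z,2^{l-k})\subset O}\big(\mu_k(z)-\mu_{k-l}(z)\big)\le l\log\frac{w(z)}{\essinf_Ow}.
\]
The subset of $O$ where this logarithm exceeds $\tau$ has measure at most $[w]_{A_1}e^{-\tau}|O|$. By the $A_\infty$ property of $v$, its $v$-measure is at most $Ce^{-c\tau}v(O)$. So the $v$-integral of the logarithm over $O$ is $\lesssim v(O)$. Summing over the components and integrating in $t$, we get
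\[
\mathcal R_l\lesssim l\int_0^\infty v(\{MF>t\})\ud t=l\int MF\,v .\qedhere
\]
\end{proof}

\section{The class $\W$ and proof of Theorem \ref{thm:class}}\label{sec:class}

In this section the constants implicit in $\lesssim$ and $\gtrsim$ are absolute.

We begin with the weights. Take integers $m\ge16$ and $L\ge1$, and a finite set $Y\subset[0,1/4]$. Let $\kappa$ be a negative integer power of $2$, so small that the intervals $[y-2\kappa,y+2\kappa]$, $y\in Y$, are pairwise disjoint and contained in $(-1/2,1/2)$. Let $\cC$ be their union, and
\[
u(x)=\max\{1,(m|x-1|)^{-1/2}\}.
\]
For a word $\sigma=(y_1,\dots,y_j)\in Y^j$ of length $|\sigma|=j\ge0$ define
\begin{gather*}
T_\sigma(x)=y_1+\kappa y_2+\dots+\kappa^{j-1}y_j+\kappa^jx,\\
D_\sigma=T_\sigma[-2,2],\quad\cC_\sigma=T_\sigma\cC,\quad
K_\sigma=T_\sigma[\tfrac12,\tfrac32],\quad H_\sigma=T_\sigma[1-\tfrac1m,1+\tfrac1m].
\end{gather*}
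Thus $\cC_\sigma$ is the union of the intervals $D_\tau$ over the children $\tau$ of $\sigma$. The words of length less than $L$ are called \emph{nodes}. The sets $D_\sigma\setminus\cC_\sigma$ are pairwise disjoint, and $H_\sigma\subset K_\sigma\subset D_\sigma\setminus\cC_\sigma$. For small $\kappa$,
\begin{equation}\label{eq:sep}
|T_\sigma(0)-T_\tau(0)|\ge c(Y)\,\kappa^{j-1}\qquad\text{if }|\sigma|=|\tau|=j,\ \sigma\ne\tau ,
\end{equation}
with $c(Y)>0$.

The \emph{block} with parameters $(m,L,Y,\kappa)$ is the weight equal to $u\circ T_\sigma^{-1}$ on $K_\sigma$ for each node $\sigma$, and to $1$ elsewhere. A \emph{chain} is a weight obtained by placing translates of blocks on pairwise disjoint translates of $[-2,2]$, with the value $1$ elsewhere. We keep the same notation for the translated sets and maps.

\begin{lemma}\label{lem:chain}
Every chain $w$ satisfies $[w]_{A_1}\lesssim1$. If $Q$ is an interval with $w(Q)>3|Q|$, then there is a node $\sigma$ such that $Q\subset K_\sigma$, $Q\cap H_\sigma\ne\emptyset$ and $|Q|\le|H_\sigma|$.
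\end{lemma}

\begin{proof}
We have $w=1$ outside the sets $H_\sigma$, and $\int_{H_\sigma}(w-1)=|H_\sigma|\le|K_\sigma|/8$. Suppose that $|K_\sigma|\le4|Q|$ for every $H_\sigma$ meeting $Q$. These $K_\sigma$ are disjoint and lie in $9Q$, so $w(Q)\le3|Q|$. Otherwise $Q$ meets some $H_\sigma$ with $|Q|<|K_\sigma|/4$. Then $Q\subset K_\sigma$ and $w(Q)\le|Q|+|H_\sigma|$. This proves the second assertion. The first follows because $w\ge1$ and $[u]_{A_1}\lesssim1$.
\end{proof}

The first proposition says that a block is bad when $Y$ lies in a lattice and there are enough generations.

\begin{proposition}\label{prop:bad}
Let $R\ge m$, $P>4R$ and $Y\subset P^{-1}\Z$. Suppose that $c_y$ $(y\in Y)$ are nonzero complex numbers such that $\Pi(\xi)=\sum_yc_ye^{-2\pi iy\xi}$ satisfies
\begin{equation}\label{eq:super}
|\Pi(\xi)-e^{-2\pi i\xi}|\le\tfrac12\qquad\text{for }|\xi|\le2R .
\end{equation}
Put $\gamma=\sum_y|c_y|^2$, and suppose that $L=\lfloor P\gamma/(36R)\rfloor\ge1$. Let
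\[
c_\sigma=c_{y_1}\cdots c_{y_j},\qquad f=\sum_{|\sigma|=L}c_\sigma\chi_{T_\sigma[0,1]},\qquad E_\sigma=T_\sigma\big[1-\tfrac1{30R},1+\tfrac1{30R}\big].
\]
For all sufficiently small $\kappa$ there is a family $\I=\I_0\cup\dots\cup\I_{L-1}$ of pairwise disjoint intervals such that
\begin{equation}\label{eq:bad}
S_{\I_j}f(x)^2\gtrsim\frac{|c_\sigma|^2}{\gamma^j}\,\frac{\|f\|_2^2}{L|E_\sigma|},\qquad x\in E_\sigma,\quad|\sigma|=j<L .
\end{equation}
In particular, the block $w$ satisfies $\int(S_\I f)^2w\gtrsim(R/m)^{1/2}\int|f|^2w$.
\end{proposition}

The second proposition bounds the energy at a single peak when the points of $Y$ are independent. Let
\[
b_k(x)=\big(m(|x-1|+2^{-k})\big)^{-1/2}\quad\text{if }2^k\ge m\text{ and }|x-1|\le2/m,
\]
and $b_k(x)=0$ otherwise. Given an admissible family $\J$, set
\[
\cE(f)=\sum_k\int(G_kf)^2b_k ,\qquad\text{and let}\quad\Theta(x)=\min\{1,L^2/x^2\}.
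\]

\begin{proposition}\label{prop:good}
Let $q\ge2$ be an integer, $n=q^2$ and $m=8q$. There is $r_q\in(0,1/8]$ with the following property. Let $0<r\le r_q$ and $L\le r^{-2n}$. Let $t_1,\dots,t_n$ be linearly independent over $\mathbb Q$, with $|t_a-a/n|\le1/(4n)$, and let $Y=\{rt_1,\dots,rt_n\}$. If $\kappa$ is sufficiently small, then for every admissible $\J$ and every $f\in L^2$,
\begin{equation}\label{eq:good}
\cE(f)\lesssim\int_{\R\setminus\cC}|f|^2u\,\Theta+\sum_{\substack{J\in\J\\ m\le|J|\le1/r}}\int|S_{5J}f|^2\Theta+\frac1L\int_\cC|f|^2 .
\end{equation}
\end{proposition}

We postpone both proofs and show how the theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:class}]
For each integer $q\ge800$ we construct two blocks with the same $m$, $L$ and $\kappa$. Put
\[
n=q^2,\qquad m=8q,\qquad R=n/100,\qquad r=\min\{r_q,n^{-2n}\},\qquad P=n/r .
\]

\emph{The arithmetic block.} Let $Y'=\{ra/n:1\le a\le n\}\subset P^{-1}\Z$ and
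\[
c_y=\prod_{y'\in Y'\setminus\{y\}}\frac{1-y'}{y-y'},\qquad y\in Y'.
\]
Then $\Pi(\xi)$ is the value at $1$ of the Lagrange polynomial that interpolates $y\mapsto e^{-2\pi iy\xi}$ on $Y'$. This is a known way of producing superoscillations; see \cite{ACS}. The remainder formula for interpolation gives
\begin{equation}\label{eq:lagrange}
|\Pi(\xi)-e^{-2\pi i\xi}|\le\frac{(2\pi|\xi|)^n}{n!}\le\Big(\frac{4\pi e}{100}\Big)^n\le\frac14,\qquad|\xi|\le2R .
\end{equation}
Since $\sum_yc_y=1$ and $|c_y|\le(n/r)^{n-1}$, we have $1/r\le P\gamma\le n^{2n}r^{1-2n}$. Hence $L=\lfloor P\gamma/(36R)\rfloor$ satisfies $1\le L\le r^{-2n}$. Let $w_q'$ be the block with parameters $(m,L,Y',\kappa)$. Proposition \ref{prop:bad} applies to it, with $R/m=q/800$.

\emph{The perturbed block.} Choose $t_a$ as in Proposition \ref{prop:good}. If they are close enough to $a/n$, there is $\theta\in C_c^\infty(-1/2,1/2)$ with $|\theta'|\le\varepsilon$ and $\theta=r(t_a-a/n)$ in a neighborhood of $ra/n$, for each $a$. Let $w_q$ be the block with parameters $(m,L,Y,\kappa)$, where $Y=\{rt_1,\dots,rt_n\}$. The number $\kappa$ is chosen last, small enough for both propositions and for the requirements below.

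Identify the words of the two blocks in the natural way, and mark the objects belonging to $w'_q$ with a prime. Define
\[
\Phi_q(x)=x+\sum_{|\sigma|<L}\kappa^{|\sigma|}\theta\big((T_\sigma')^{-1}x\big).
\]
For small $\kappa$, the function $\theta$ is constant on each component of $\cC'$. The derivative of the term indexed by $\sigma$ then vanishes outside $D'_\sigma\setminus\cC'_\sigma$, so $|\Phi_q'-1|\le\varepsilon$. On $K'_\sigma$ only the proper ancestors of $\sigma$ contribute to the sum, and they add up to $T_\sigma(0)-T'_\sigma(0)$. Thus $\Phi_q$ translates $K'_\sigma$ onto $K_\sigma$. As $\Phi_q$ is a bijection, $w_q\circ\Phi_q=w_q'$. Also $\Phi_q$ is the identity outside $(-1/2,1/2)$.

\emph{Overlap of the tails.} Let $\Theta_\sigma=\Theta\circ T_\sigma^{-1}$. We claim that for small $\kappa$ and every interval $J$,
\begin{equation}\label{eq:overlap}
\sum_\sigma\Theta_\sigma\chi_{\R\setminus\cC_\sigma}\le3,\qquad\sum_{\sigma:\ m\le\kappa^{|\sigma|}|J|\le1/r}\Theta_\sigma\le3,
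\end{equation}
where $\sigma$ runs over the nodes of $w_q$. Outside $D_\sigma^*=T_\sigma[-\kappa^{-1/2},\kappa^{-1/2}]$ we have $\Theta_\sigma\le L^2\kappa$. The number of nodes does not depend on $\kappa$, so at any point $x$ the terms with $x\notin D_\sigma^*$ add up to at most $1$. By \eqref{eq:sep}, the intervals $D^*_\sigma$ with a given $|\sigma|$ are pairwise disjoint. The second sum involves at most one value of $|\sigma|$ when $\kappa<r$, and its bound follows.

For the first sum, let $\tau$ be the longest node with $x\in D_\tau^*$, if there is one. If $|\tau|\ge2$, then $D^*_\tau\subset D_{\tau_0}$, where $\tau_0$ is the parent of $\tau$. So $x\in\cC_\sigma\subset D_\sigma^*$ for each ancestor $\sigma$ of $\tau$ with $|\sigma|\le|\tau|-2$. In all cases, at most two nodes satisfy $x\in D^*_\sigma\setminus\cC_\sigma$. This proves the claim.

\emph{The chains.} The function $\Theta^{(q)}=\min\{1,\sum_\sigma\Theta_\sigma\}$ tends to $0$ at infinity. Translate the blocks so far apart that the translates of the sets $\{\Theta^{(q)}>2^{-q}\}\supset[-2,2]$ are pairwise disjoint. The translates of the functions $\Theta^{(q)}$ then add up to at most $2$. Let $w$ and $w'$ be the chains formed from the $w_q$ and the $w_q'$ with these translations, and glue the maps $\Phi_q$ into a diffeomorphism $\Phi$. Then $|\Phi'-1|\le\varepsilon$ and $w\circ\Phi=w'$. By Proposition \ref{prop:bad}, a constant in \eqref{eq:strong} for $w'$ would be $\gtrsim q^{1/2}$ for every $q$. Hence $w'\notin\W$.

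Finally we show that $w\in\W$. Suppose that $\av w_k(x)>3$, and take the node $\sigma$ given by Lemma \ref{lem:chain} for $Q=B(x,2^{-k})$. Write $x=T_\sigma\tilde x$ and $2^{\tilde k}=\kappa^{|\sigma|}2^k$. Then $2^{\tilde k}\ge m$ and $|\tilde x-1|\le2/m$, so
\[
\av w_k(x)=\av u_{\tilde k}(\tilde x)\lesssim b_{\tilde k}(\tilde x).
\]
By Lemma \ref{lem:red},
\[
\int(S_\I f)^2w\lesssim\|f\|_2^2+\sum_\sigma\kappa^{|\sigma|}\cE(f\circ T_\sigma).
\]
Here $\sigma$ runs over the nodes of all the blocks. Each term is computed with the parameters of its block and with the family $\kappa^{|\sigma|}\J$, which is admissible. We apply \eqref{eq:good} and change variables back. Since $u\circ T_\sigma^{-1}\le w$, the term indexed by $\sigma$ is at most an absolute constant times
\[
\int_{\R\setminus\cC_\sigma}|f|^2w\,\Theta_\sigma+\sum_{\substack{J\in\J\\ m\le\kappa^{|\sigma|}|J|\le1/r}}\int|S_{5J}f|^2\Theta_\sigma+\frac1L\int_{\cC_\sigma}|f|^2 .
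\]
Within one block, the sums in \eqref{eq:overlap} are at most $3\Theta^{(q)}$. Over the whole chain they are therefore at most $6$. Also $\sum_\sigma L^{-1}\chi_{\cC_\sigma}\le1$. We conclude that
\[
\int(S_\I f)^2w\lesssim\|f\|_2^2+\int|f|^2w+\sum_{J\in\J}\|S_{5J}f\|_2^2\lesssim\int|f|^2w .\qedhere
\]
\end{proof}

We turn to the two propositions.

\begin{proof}[Proof of Proposition \ref{prop:bad}]
All the parameters except $\kappa$ are fixed. Let $\omega_k=Pk+[-R,R)$ for $k\in\Z$. Given $0\le j<L$, call $k$ \emph{free} if $\kappa^{-j}\omega_k$ meets no interval $\kappa^{-j'}\omega_{k'}$ with $j<j'<L$ and $k'\in\Z$. Let $\I_j=\{\kappa^{-j}\omega_k:k\text{ free}\}$. The intervals of $\I=\bigcup_j\I_j$ are pairwise disjoint.

Fix $j$. By self-similarity,
\[
f(x)=\sum_{|\tau|=j}c_\tau\sum_{y\in Y}c_y\,f_j(T_\tau^{-1}x-y),
\]
where $f_j$ is supported in $[0,2\kappa]$ and
\[
\widehat{f_j}(\xi)=\kappa^{L-j}\widehat{\chi_{[0,1]}}(\kappa^{L-j}\xi)\prod_{l=1}^{L-j-1}\Pi(\kappa^l\xi).
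\]
The summands have disjoint supports, so $\|f\|_2^2=\gamma^{j+1}\kappa^j\|f_j\|_2^2$.

We first show that the free indices carry a fixed share of the energy of $f_j$. We use a form of Fej\'er's lemma. Let $0\le\beta\in L^1$, and let $\varphi_1,\varphi_2,\dots$ be finitely many nonnegative, $P$-periodic, Riemann integrable functions. Then
\[
\lim_{\kappa\to0}\int\beta(\xi)\prod_l\varphi_l(\kappa^{-l}\xi)\ud\xi=\int\beta\cdot\prod_l\frac1P\int_0^P\varphi_l .
\]
For trigonometric polynomials this is the Riemann--Lebesgue lemma, and the general case follows by approximation from above and below. The function $|\Pi|^2$ is $P$-periodic with mean $\gamma$. So, with $Z=P\Z+[-2R,2R]$ and $1\le l\le L-j-1$,
\[
\lim_{\kappa\to0}\frac1{\|f_j\|_2^2}\int_{\{\kappa^l\xi\in Z\}}|\widehat{f_j}|^2=\frac1{P\gamma}\int_{-2R}^{2R}|\Pi|^2\le\frac{9R}{P\gamma}\le\frac1{4L}.
\]
Let $\Omega_k=Pk+[-P/2,P/2)$. If $k$ is not free and $\kappa P\le R$, then $\kappa^l\Omega_k\subset Z$ for one of these $l$. Hence, for small $\kappa$,
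\[
\sum_{k\text{ free}}\int_{\Omega_k}|\widehat{f_j}|^2\ge\tfrac12\|f_j\|_2^2 .
\]
Let $d_k=\sup_{\xi\in\Omega_k}|\widehat{f_j}(\xi)-\widehat{f_j}(Pk)|$. By the support of $f_j$,
\begin{equation}\label{eq:osc}
\sum_kd_k^2\le P\,\|(\widehat{f_j})'\|_2^2\le P(4\pi\kappa)^2\|f_j\|_2^2 .
\end{equation}
Thus, for small $\kappa$,
\begin{equation}\label{eq:free}
\sum_{k\text{ free}}|\widehat{f_j}(Pk)|^2\ge\frac{\|f_j\|_2^2}{4P}.
\end{equation}

Now let $|\sigma|=j$ and $x\in E_\sigma$. Put $x_\tau=T_\tau^{-1}x$ and $\Gamma(z)=\int_{-R}^R\Pi(\xi)e^{2\pi iz\xi}\ud\xi$. Then
\begin{align*}
S_{\kappa^{-j}\omega_k}f(x)&=\sum_{|\tau|=j}c_\tau\int_{\omega_k}\Pi(\xi)\widehat{f_j}(\xi)e^{2\pi ix_\tau\xi}\ud\xi\\
&=\widehat{f_j}(Pk)\sum_{|\tau|=j}c_\tau e^{2\pi iPkx_\tau}\Gamma(x_\tau)+O(d_k),
\end{align*}
where the $O$-constant does not depend on $\kappa$, $k$ or $x$. For $|\xi|\le R$, \eqref{eq:super} gives $|\Pi(\xi)e^{2\pi ix_\sigma\xi}-1|\le\frac12+\frac{2\pi}{30}\le\frac34$. So $|\Gamma(x_\sigma)|\ge R/2$. For $\tau\ne\sigma$, \eqref{eq:sep} shows that $|x_\tau|\to\infty$ uniformly as $\kappa\to0$, and so $\Gamma(x_\tau)\to0$. For small $\kappa$ the last sum therefore has modulus at least $|c_\sigma|R/4$. By \eqref{eq:osc} and \eqref{eq:free},
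\[
S_{\I_j}f(x)^2\gtrsim\frac{|c_\sigma|^2R^2}P\|f_j\|_2^2=\frac{|c_\sigma|^2}{\gamma^j}\cdot\frac R{P\gamma}\cdot\frac R{\kappa^j}\,\|f\|_2^2 .
\]
This is \eqref{eq:bad}, since $L\ge P\gamma/(72R)$ and $|E_\sigma|=\kappa^j/(15R)$.

For the last assertion, note that $w=1$ on the support of $f$, that $w\ge(R/m)^{1/2}$ on the pairwise disjoint sets $E_\sigma$, and that $\sum_{|\sigma|=j}|c_\sigma|^2=\gamma^j$.
\end{proof}

Rational independence enters only through the next lemma. It says that, in $L^2$, the first $2q$ moments of the amplitudes of the children are seldom small at the same time. From now on $C_q$ denotes constants that depend only on $q$.

\begin{lemma}\label{lem:phases}
Let $q$, $n$ and $t_a$ be as in Proposition \ref{prop:good}, and let $0<r<1$. For $z\in\mathbb C^n$ put
\[
Vz=\Big(\sum_at_a^lz_a\Big)_{0\le l<2q},\qquad\Psi(z)=\big(|z|-r^{-2q}|Vz|\big)_+ .
\]
If $\kappa$ is sufficiently small, then all $h_a\in L^2$ supported in $[rt_a-2\kappa,rt_a+2\kappa]$ satisfy
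\[
\int\Psi\big(\widehat{h_1}(\xi),\dots,\widehat{h_n}(\xi)\big)^2\ud\xi\le C_q\,r^{4n}\sum_a\|h_a\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $|z|=1$, let $\zeta$ be uniformly distributed on the torus $\mathbb T^n\subset\mathbb C^n$, and write $\zeta z=(\zeta_az_a)_a$. We claim that
\begin{equation}\label{eq:smallball}
\mathbb P\big(|V(\zeta z)|<\delta\big)\le C_q\delta^{2q},\qquad\delta>0 .
\end{equation}
We may assume that $\delta$ is small in terms of $q$ and that the event is nonempty. Let $\Lambda$ be a set of $2q$ indices for which $|z_a|$ is largest, and let $\mu=\min_{a\in\Lambda}|z_a|$. The points $t_a\in[0,2]$ are $1/(2n)$-separated. So the columns of $V$ indexed by $\Lambda$ form a Vandermonde matrix whose inverse has norm at most $C_q$. At a point of the event this gives
\[
n^{-1/2}\le|(\zeta_az_a)_{a\in\Lambda}|\le C_q(\delta+\mu),
\]
and hence $\mu\ge1/C_q$. Now fix $\zeta_a$ for $a\notin\Lambda$. The event confines $(\zeta_az_a)_{a\in\Lambda}$ to a ball of radius $C_q\delta$, and thus each $\zeta_a$ with $a\in\Lambda$ to an arc of length $C_q\delta$. This proves \eqref{eq:smallball}.

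Taking $\delta=r^{2q}$ we get $\mathbb E\,\Psi(\zeta z)^2\le C_qr^{4n}$. By the Kronecker--Weyl theorem, the flow $\zeta(\tau)=(e^{-2\pi irt_a\tau})_a$ is equidistributed on $\mathbb T^n$. The functions $\zeta\mapsto\Psi(\zeta z)^2$ with $|z|=1$ form a compact subset of $C(\mathbb T^n)$, and $\Psi$ is positively homogeneous. So there is $T>0$ such that
\[
\frac1T\int_0^T\Psi(\zeta(\tau)z)^2\ud\tau\le C_qr^{4n}|z|^2\qquad\text{for all }z\in\mathbb C^n .
\]
Let $z(\xi)=(\widehat{h_a}(\xi))_a$. For $0\le\tau\le T$, Plancherel's theorem gives
\[
\|z(\cdot+\tau)-\zeta(\tau)z\|_2\le4\pi T\kappa\|z\|_2 .
\]
As $\Psi$ is Lipschitz,
\[
\|\Psi(z)\|_2=\|\Psi(z(\cdot+\tau))\|_2\le\|\Psi(\zeta(\tau)z)\|_2+4\pi T\kappa\operatorname{Lip}(\Psi)\|z\|_2 .
\]
Square, average over $\tau\in[0,T]$, and take $\kappa$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
\emph{Step 1.} We show that every $f\in L^2$ satisfies
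\begin{equation}\label{eq:step1}
\cE(f)\lesssim\int|f|^2u\,\Theta .
\end{equation}
Write $d=|y-1|$ and $d_*=\min\{d,1\}$. Apply Lemma \ref{lem:split} with $N=2$, and with $\lambda(y)=2(md)^{-1/2}$ for $d\le1$ and $\lambda(y)=0$ for $d>1$. Then $\lambda\lesssim u\Theta$. If $b_k(x)>\lambda(y)$, then $|x-1|+2^{-k}\le d_*/4$, and so $\rho_{k,2}(x-y)\lesssim2^{-k}d^{-2}$. The sum over $k$ in that lemma is therefore at most a constant times
\[
\sum_{2^{-k}\le d_*}2^{-k}d^{-2}\int_{|x-1|\le d_*}(m|x-1|)^{-1/2}\ud x\lesssim m^{-1/2}d_*^{3/2}d^{-2}\lesssim u(y)\Theta(y).
\]

\emph{Step 2.} Let $\J'=\{J\in\J:m\le|J|\le1/r\}$ and
\[
\|F\|_*^2=\sum_{J\in\J'}\int_{3J}|F|^2\le20\|F\|_2^2 .
\]
We show that every $h\in L^2$ supported in $\cC$ satisfies
\begin{equation}\label{eq:step2}
\cE(h)\lesssim\|\widehat h\|_*^2+L^{-1}\|h\|_2^2 .
\end{equation}
Assume that $\|h\|_2=1$. All the $b_k$ are bounded by $(m|x-1|)^{-1/2}\chi_{\{|x-1|\le2/m\}}$, whose integral is $\lesssim1/m$. So it suffices to prove
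\begin{equation}\label{eq:point}
\sum_{J\in\J,\ |J|\ge m}|\phi_J*h(x)|^2\lesssim m\|\widehat h\|_*^2+r^{2n},\qquad|x-1|\le2/m .
\end{equation}
Such an $x$ is at distance at least $1/4$ from $\cC$. By \eqref{eq:BL} with $N=3n+1$, the intervals with $|J|>1/r$ contribute at most $C_qr^{3n}$, which is at most $r^{2n}$ if $r_q$ is small.

For $J\in\J'$ we use the function $\eta(y)=\sin^m(\pi y/(2x))$. It satisfies $|1-\eta(y)|\le3m|x-y|$, and its spectrum lies in $[-m/2,m/2]$. Hence $y\mapsto\phi_J(x-y)(1-\eta(y))$ has spectrum in the closure of $-3J$, and the square of its $L^2$ norm is $\lesssim m^2/|J|\le m$. Writing $h=(1-\eta)h+\eta h$, we obtain
\[
|\phi_J*h(x)|^2\lesssim m\int_{3J}|\widehat h|^2+|J|\int_{2J}|\widehat{\eta h}|^2 .
\]
Thus \eqref{eq:point} will follow from
\begin{equation}\label{eq:eta}
r^{-1/2}\|\widehat{\eta h}\|_*\le\|\widehat h\|_*+r^n .
\end{equation}

Let $h_a$ be the restriction of $h$ to $[rt_a-2\kappa,rt_a+2\kappa]$, and let $z=(\widehat{h_a})_a$. For any function $\beta$ that is Lipschitz on $[-1/2,1/2]$,
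\[
\Big\|\widehat{\beta h}-\sum_a\beta(rt_a)z_a\Big\|_2\le2\kappa\operatorname{Lip}(\beta).
\]
Below, $o(1)$ denotes quantities that tend to $0$ with $\kappa$, uniformly in $h$, $x$ and $\J$. Take $\beta=\eta$, and $\beta(y)=y^l$ with $l\le m$. Since $|\eta(rt_a)|\le C_qr^m$, we get
\begin{equation}\label{eq:moments}
\begin{split}
\|\widehat{\eta h}\|_*+\|\widehat h^{(m)}\|_*&\le C_qr^m\|z\|_*+o(1),\\
r^{2q}\|Vz\|_*&\le\sum_{l<2q}\|\widehat h^{(l)}\|_*+o(1).
\end{split}
\end{equation}
The intervals $3J$ have length at least $1$. So the interpolation inequality for intermediate derivatives gives
\[
\|\widehat h^{(l)}\|_*\le C_q\big(\|\widehat h\|_*+\|\widehat h^{(m)}\|_*\big),\qquad l\le m .
\]
Combine these estimates with $|z|\le r^{-2q}|Vz|+\Psi(z)$ and Lemma \ref{lem:phases}. The result is
\[
\|z\|_*\le C_qr^{-4q}\|\widehat h\|_*+C_qr^{m-4q}\|z\|_*+C_qr^{2n}+o(1).
\]
Since $m=8q$, the second term on the right is absorbed if $r_q$ is small. Returning to the first line of \eqref{eq:moments}, we find
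\[
r^{-1/2}\|\widehat{\eta h}\|_*\le C_qr^{4q-1/2}\big(\|\widehat h\|_*+r^{2n}\big)+o(1).
\]
This gives \eqref{eq:eta} once $r_q$, and afterwards $\kappa$, are small enough.

\emph{Step 3.} Let $f\in L^2$ and $h=f\chi_\cC$. Since $\cE(f)\le2\cE(f-h)+2\cE(h)$, Steps 1 and 2 reduce \eqref{eq:good} to a bound for $\|\widehat h\|_*^2$. Let $\psi(x)=\sin(\pi x/L)/(\pi x/L)$. Then $\psi^2\le\Theta$, $|1-\psi|\lesssim1/L$ on $\cC$, and $\psi$ has spectrum in $[-1/2,1/2]$. Write
\[
h=\psi f-\psi f\chi_{\R\setminus\cC}+(1-\psi)h .
\]
For $J\in\J'$, the Fourier transforms of $\psi f$ and $\psi S_{5J}f$ agree on $3J$. Therefore
\[
\|\widehat h\|_*^2\lesssim\sum_{J\in\J'}\int|S_{5J}f|^2\Theta+\int_{\R\setminus\cC}|f|^2\Theta+\frac1{L^2}\int_\cC|f|^2 ,
\]
and \eqref{eq:good} follows.
\end{proof}

\section{Applications}\label{sec:app}

In $\R^d$ the square function $S_\I$ is defined in the same way, for families of pairwise disjoint rectangles with sides parallel to the axes. Journ\'e \cite{Journe} proved that it is bounded on $L^p(\R^d)$ for $2\le p<\infty$. The natural weights at $p=2$ are the strong $A_1$ weights, defined by the $A_1$ condition over such rectangles. For $d=1$ this is the usual class $A_1$.

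\begin{theorem}\label{thm:all}
Let $d\ge1$ and $0<\alpha,s\le\infty$. The estimate
\begin{equation}\label{eq:all}
\|S_\I f\|_{L^{2,s}(w)}\le C_w\|f\|_{L^{2,\alpha}(w)}
\end{equation}
holds for every strong $A_1$ weight on $\R^d$ if and only if $d=1$ and $\alpha\le2<s$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:main}, because $L^{2,\alpha}(w)\subset L^2(w)$ for $\alpha\le2$. If $d=1$ and \eqref{eq:all} holds for $w=1$, then \eqref{eq:equal} gives $\|f\|_2\le C\|f\|_{L^{2,\alpha}}$ for bounded $f$ supported in $[0,1]$. This forces $\alpha\le2$.

For the remaining conditions we need test functions of constant modulus. Start with the data $q,m,R,P,Y',c_y$ of the arithmetic block, and let $c=\max|c_y|$. Write $c_y=c\zeta_y+c\zeta_y'$ with $|\zeta_y|=|\zeta'_y|=1$. Let $\widetilde P$ be a large integer multiple of $P$. Replace $Y'$ by $Y'\cup(Y'+1/\widetilde P)$, with the coefficient $c\zeta_y$ at $y$ and $c\zeta'_y$ at $y+1/\widetilde P$. By \eqref{eq:lagrange}, condition \eqref{eq:super} still holds if $\widetilde P$ is large. So Proposition \ref{prop:bad} applies with $\widetilde P$ and the corresponding $L$.

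Let $w\in A_1$ be a chain of these blocks, for $q\ge800$. In the block of index $q$, the function $|f|$ is a multiple of the characteristic function of a set on which $w=1$. Hence $\|f\|_{L^{2,\alpha}(w)}\le C_\alpha\|f\|_2$ for every $\alpha$, while $\|S_\I f\|_{L^2(w)}^2\gtrsim q^{1/2}\|f\|_2^2$. This excludes $s\le2$ when $d=1$.

Now let $d\ge2$. The weight $W(x)=w(x_1)$ is a strong $A_1$ weight. In the block of index $q$, put $E_j=\bigcup_{|\sigma|=j}E_\sigma$ and $Q_j=[0,|E_j|^{-1}]\supset[0,1]$. All the coefficients have the same modulus, so \eqref{eq:bad} reads
\[
(S_{\I_j}f)^2\gtrsim\frac{\|f\|_2^2}{L|E_j|}\quad\text{on }E_j .
\]
Let $F=f\otimes\chi_{[0,1]^{d-1}}$, and let $\mathcal K$ consist of the rectangles $I_1\times\dots\times I_d$ with
\[
I_1\in\I_j,\qquad I_2\in\mathcal P(Q_j),\qquad I_3,\dots,I_d\in\mathcal P([0,1]),\qquad0\le j<L .
\]
They are pairwise disjoint. By \eqref{eq:equal}, $(S_{\mathcal K}F)^2\ge c_d\|f\|_2^2/L$ on each of the sets $E_j\times Q_j\times[0,1]^{d-2}$. These $L$ sets are pairwise disjoint, each has Lebesgue measure $1$, and $W\gtrsim q^{1/2}$ on them. Hence
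\[
\|S_{\mathcal K}F\|^2_{L^{2,\infty}(W)}\gtrsim c_d\,q^{1/2}\|f\|_2^2,\qquad\|F\|_{L^{2,\alpha}(W)}\le C_\alpha\|f\|_2 .
\]
Letting $q\to\infty$, we see that \eqref{eq:all} fails for all $\alpha$ and $s$.
\end{proof}

\begin{remark}
The negative results do not depend on asking for uniformity in $\I$. Each example can be reduced to a finite family by monotone convergence, and a modulation of the test function translates that family without changing any of the norms. Placing these finite families far apart gives a single family for which the estimate fails.
\end{remark}

\end{document}
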